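\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\coker}{\mathrm{coker}\,}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\loopprod}{\,\mathsf{o}\,}

\swapnumbers
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{rem}[thm]{\sc Remark}

\title{The pair-of-pants product and the loop product:\\ a proof by deformation of the Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Abbondandolo and Schwarz proved that their isomorphism from the homology of the free loop space of a closed oriented manifold to the Floer homology of its cotangent bundle takes the Chas-Sullivan product to the pair-of-pants product. We give a short proof, with integer coefficients. On a fixed compact pair-of-pants we deform the Hamiltonian into one which is linear in the momenta. All solutions then have zero energy, and they are exactly the figure-8 loops. The argument needs no jumping boundary conditions, no nodal curves and no adiabatic limits.
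\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{\numberline{}Introduction}

Let $M$ be a closed oriented $n$-manifold with free loop space $\Lambda(M)$. A time-periodic Hamiltonian on $T^*M$ with quadratic growth and non-degenerate periodic orbits determines a Floer complex. Its homology $HF_*(T^*M)$ is isomorphic to $H_*(\Lambda(M))$. This was discovered by C.~Viterbo \cite{vit96}, and other proofs were given by D.~Salamon and J.~Weber \cite{sw06} and by A.~Abbondandolo and M.~Schwarz \cite{as06}. The isomorphism of \cite{as06},
\[
\Phi^{\Lambda}: H_*(\Lambda(M)) \longrightarrow HF_*(T^*M),
\]
counts Floer half-cylinders whose boundary lies above prescribed loops of $M$. Both sides carry a product of degree $-n$, and the main theorem of \cite{as10} compares them.

\bigskip

\noindent {\sc Theorem A} (Abbondandolo and Schwarz). {\em For every closed oriented manifold $M$, the isomorphism $\Phi^{\Lambda}$ takes the Chas-Sullivan loop product to the pair-of-pants product. It is therefore an isomorphism of rings.}

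\bigskip

Coefficients are integers, and the Floer complex carries the signs of the corrigendum \cite{as14}. These differ from the standard signs by a twist coming from $w_2(M)$, without which $\Phi^{\Lambda}$ need not exist \cite{kra18,abo11,as14}. Our conventions are spelled out in Section \ref{orient}.

The proof in \cite{as10} factors both products through a homology of figure-8 loops. It rests on a Fredholm theory for jumping conormal boundary conditions and on cobordisms in which a boundary segment collapses. One of these collapses is handled indirectly, by passing to tensor products and localizing. M.~Abouzaid \cite{abo15} works with a map in the opposite direction, see also \cite{cho23}. That map is multiplicative because a twice punctured disk degenerates into two disks joined at a boundary node, and a further argument is needed to invert it. F.~Bro\'ci\'c and D.~Cant \cite{bc25} treat a map in the direction of $\Phi^{\Lambda}$, defined on mod $2$ bordism classes, by adiabatic gluing. In the proof below, the only degeneration of the domain is the stretching of necks along non-degenerate orbits.

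Sections \ref{topo} and \ref{floer} contain the definitions, and Theorem A is proved in Section \ref{main}. The linear facts and the a priori estimate used there are proved in Sections \ref{linear} and \ref{compact}. From \cite{as10} we take only definitions. We quote the theorem of \cite{as06,as14} that $\Phi^{\Lambda}$ is an isomorphism, the basic tools of Morse and Floer theory listed in Sections \ref{morse} and \ref{tools}, and one textbook elliptic estimate. The argument has two ingredients.

\paragraph{Closing the ends.} Half-cylinders with boundary on the zero section define a map $\Psi$ from Floer homology back to loop space homology. This map is known from \cite{cl09,abo11,as12}. Let $\Upsilon$ denote the pair-of-pants product. By ordinary gluing, the compositions $\Psi\circ\Phi^{\Lambda}$ and $\Psi\circ\Upsilon\circ(\Phi^{\Lambda}\otimes\Phi^{\Lambda})$ count solutions $u=(q,p)$ on a compact annulus and on a compact pair-of-pants. On the incoming circles $q$ equals given loops $\gamma_j$, and on the outgoing circle $p=0$. It is enough to show that the first count is the identity, as is known, and that the second one is the loop product. Annuli and strips with such boundary conditions appear in \cite{as10,abo12,bc23}. In \cite{as10} they are counted by letting their length tend to zero.

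\paragraph{A Hamiltonian which is linear in the momenta.} We keep the surface fixed and let the Hamiltonian depend on the incoming loops. Embed $M$ in $\R^N$, and deform the Hamiltonian on the $j$-th leg into
\[
K_j(t,q,p) = p\cdot \gamma_j'(t).
\]
The form $p\,dq-K\,dt$ now vanishes along the whole boundary, so every solution has zero energy. Hence $u(s,t)=(\gamma_j(t),0)$ on the $j$-th leg. On the pair-of-pants this map is continuous exactly when $\gamma_1(0)=\gamma_2(0)$, and its outgoing loop is the concatenation. This is the definition of the loop product.

Producing an arbitrary motion on the zero section by a term which is linear in $p$ is a classical device, familiar from Ma\~n\'e's Lagrangians \cite{man92}. Solutions of zero energy, with their automatic transversality, give the diagonal entries of the isomorphism in \cite{as06}. What seems to be new is the use of this deformation to compute the two counts.

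\numberwithin{equation}{section}

\section{The loop product and the Morse complex}
\label{topo}

\subsection{The Chas-Sullivan loop product}

We fix a Riemannian metric on $M$ and an isometric embedding $M\subset\R^N$. We work with the Hilbert manifold $\Lambda=W^{1,2}(\T,M)$, $\T=\R/\Z$, which is homotopy equivalent to $\Lambda(M)$. Boundaries are oriented with the outward normal first. Transverse preimages of co-oriented submanifolds are oriented with the normal directions last.

Let $e:\Theta\hookrightarrow\Lambda\times\Lambda$ be the submanifold of pairs with $\gamma_1(0)=\gamma_2(0)$. It has codimension $n$, and it is co-oriented by the map which sends a tangent vector $(\delta_1,\delta_2)$ to $\delta_2(0)-\delta_1(0)\in TM$. Let $\Gamma:\Theta\to\Lambda$ be the concatenation. The {\em loop product} \cite{cs99,cj02} is
\[
\alpha_1\loopprod\alpha_2 := \Gamma_*\,e_!(\alpha_1\times\alpha_2),
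\]
where the Umkehr map $e_!$ is given by the cap product with the Thom class of $\Theta$.

Call a singular cycle in $\Lambda$ {\em flat} if its simplices come from smooth maps $\Delta^k\times\T\to M$ and all its loops are constant on $[-1/4,1/4]$. Every integral class has a flat representative. To find one, smooth a given cycle and reparametrize its loops by a fixed smooth map $\rho:\T\to\T$ of degree one which sends $[-1/4,1/4]$ to $0$. Transversality of a cycle will always mean transversality of each of its cells and of all their faces.

Let $\Pi$ be the nearest point projection onto $M$. For small $b\in W^{1,2}(\T,\R^N)$, the formula
\[
G_b(\gamma):=\Pi\circ(\gamma+b)
\]
defines a diffeomorphism of $\Lambda$ isotopic to the identity, and $b\mapsto G_b(\gamma)$ is a submersion. Constant loops $b$ preserve flatness and move $\gamma(0)$ in every direction. By Sard's theorem, any two classes therefore have flat representatives $a_1,a_2$ with $a_1\times a_2$ transverse to $\Theta$. The intersection is a sum of compact oriented manifolds with corners whose faces cancel. By naturality of the Thom class it represents $e_!([a_1]\times[a_2])$; this fixes our sign convention for the cap product. So the loop product is represented by the cycle
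\[
a_1\loopprod a_2 := \Gamma\bigl((a_1\times a_2)\cap\Theta\bigr).
\]

\subsection{The Morse complex}
\label{morse}

Let $L\in C^{\infty}(\T\times TM)$ satisfy, for some $\ell_1,\ell_2>0$,
\begin{equation}
\label{L}
\begin{gathered}
\ell_1 I\leq\nabla_{vv}L\leq \ell_2 I,\\
|\nabla_{qv}L|\leq\ell_2(1+|v|),\qquad |\nabla_{qq}L|\leq\ell_2(1+|v|^2).
\end{gathered}
\end{equation}
Assume that the critical points of $\mathbb{S}_L(\gamma)=\int_{\T}L(t,\gamma,\gamma')\,dt$ are non-degenerate. We recall the following facts from \cite{as09,am06}.

The functional $\mathbb{S}_L$ has a smooth Morse-Smale negative pseudo-gradient flow $\phi_\tau$ on $\Lambda$. Each sublevel contains finitely many critical points. The forward evolution of a compact set is relatively compact, and its flow lines converge, up to subsequences, to broken flow lines. A critical point $\beta$ has finite index $i(\beta)$. We orient its unstable manifold $W^u(\beta)$, and this co-orients its stable manifold $W^s(\beta)$.

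Within a sublevel, let $U_k$ be the forward evolution of suitably small neighborhoods of the critical points of index at most $k$. The Morse complex $M_*(\mathbb{S}_L)$ is the direct limit of the cellular complexes of these filtrations. This gives an isomorphism
\[
\kappa_*:H_*(\Lambda)\longrightarrow HM_*(\mathbb{S}_L).
\]

\begin{lem}
\label{kappa}
If the $k$-cycle $z$ is transverse to all the stable manifolds, then $\kappa_*[z]$ is represented by
\[
\kappa(z):=\sum_{i(\beta)=k}\bigl(z\cdot W^s(\beta)\bigr)\,\beta .
\]
\end{lem}

\begin{proof}
By transversality and compactness, the flow carries $z$ into $U_k$ and its faces into $U_{k-1}$. It does not change the intersection numbers. The unstable disks form a basis of $H_k(U_k,U_{k-1})$, and intersection with the stable manifolds is the dual basis.
\end{proof}

All of this also holds for the function $f=\mathbb{S}_L\circ G_b$ and the conjugated flow. By the Sard-Smale theorem, for generic $b$ the stable manifolds of $f$ are transverse to any finite number of smooth cycles given in advance.

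\section{Floer homology and its ring structure}
\label{floer}

\subsection{The Floer equation on cylinders and pairs-of-pants}

We identify $T^*M$ with $TM\subset\R^N\times\R^N$ and write its points as $(q,p)$. Let $\eta=p\,dq$ and $\omega=d\eta$. Superscripts $h$ and $v$ denote horizontal and vertical parts with respect to the Levi-Civita connection. We identify $T_{(q,p)}T^*M$ with $T_qM\otimes\C$ by $w\mapsto w^h+iw^v$, and we let $J$ be multiplication by $i$. Then $\omega(J\cdot,\cdot)$ is the metric, and the Hamiltonian vector field of $K$ is $X_K=\nabla_pK-i\nabla_qK$.

Let $\Sigma_1=\R\times\T$, with coordinates $(s,t)$. Following \cite{as10}, the pair-of-pants $\Sigma_2$ is made of two copies of $\Sigma_1$, the {\em sheets}, which are cut along $[0,+\infty[\,\times\{0\}$ and glued crosswise. At the branch point $(0,0)$ a holomorphic coordinate is $\zeta=\sqrt{s+it}$. A slice $\{s=\mathrm{const}\}$ of $\Sigma_2$ consists of two circles of length $1$ if $s<0$, and of one circle of length $2$ if $s>0$. We parametrize the latter by $\R/2\Z$, with $]0,1[$ in the first sheet. For an interval $I$ and $m\in\{1,2\}$, we set $\Sigma_m^I=\{s\in I\}\subset\Sigma_m$.

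A {\em Hamiltonian on $\Sigma_m$} is an $m$-tuple $K=(K_j)$ of smooth functions on $\T\times T^*M$, one for each sheet, which agree to infinite order along $t=0$. We consider the Floer equation
\begin{equation}
\label{fleq}
\partial_su+J\bigl(\partial_tu-X_K(t,u)\bigr)=\nu(s,t,u),\qquad u=(q,p):\Sigma_m^I\to T^*M.
\end{equation}
In components, it reads
\begin{equation}
\label{comp}
\partial_sq-\nabla_tp-\nabla_qK=\nu^h,\qquad \nabla_sp+\partial_tq-\nabla_pK=\nu^v .
\end{equation}
The smooth term $\nu$ serves only to achieve transversality. It satisfies $|\nu|\leq1$ and vanishes at distance $2$ or more from the boundary, so $\nu=0$ when $I=\R$. After multiplication by $2\bar\zeta$, equation (\ref{fleq}) extends smoothly over the branch point.

The one-form $\mathfrak{a}_u=u^*\eta-K(t,u)\,dt$ is smooth also at the branch point. Its integral over a slice is the {\em action} $\mathbb{A}(s)$. For a solution we have
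\[
d\mathfrak{a}_u=\omega(\partial_su,\partial_tu-X_K)\,ds\wedge dt=-\langle\partial_su,\partial_su-\nu\rangle\,ds\wedge dt .
\]
Stokes' theorem then gives, for $s_0<s_1$,
\begin{equation}
\label{energy}
\mathbb{A}(s_1)+\frac12\int_{s_0\leq s\leq s_1}|\partial_su|^2\,ds\,dt\;\leq\;\mathbb{A}(s_0)+\frac12\int|\nu|^2\,ds\,dt .
\end{equation}

If $I$ is bounded below, we prescribe loops $\gamma=(\gamma_j)$ and require
\begin{equation}
\label{left}
q=\gamma_j(t)\quad\mbox{on the $j$-th circle of the left boundary.}
\end{equation}
If $I$ is bounded above, we require
\begin{equation}
\label{right}
p=0\quad\mbox{on the right boundary,}
\end{equation}
and we define the outgoing loop $\ev(u)\in\Lambda$ by $\ev(u)(t)=q(\max I,mt)$. On infinite ends, solutions are required to converge to periodic orbits.

\subsection{The product and the isomorphism}
\label{objects}

Let $L_1,L_2$ satisfy (\ref{L}) and agree to infinite order along $t=0$. Let $H_1,H_2$ be their Fenchel duals. Set $H_3(t,\cdot)=2H_1(2t,\cdot)$ for $t\in[0,1/2]$ and $H_3(t,\cdot)=2H_2(2t-1,\cdot)$ for $t\in[1/2,1]$, and let $L_3$ be the dual of $H_3$. The substitution $u\mapsto u(2\,\cdot,2\,\cdot)$ turns the equation for $(H_1,H_2)$ on the positive end of $\Sigma_2$ into the equation for $H_3$. We make this identification without further mention. Each dual pair $(L,H)=(L_j,H_j)$ satisfies
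\begin{gather}
\label{fenchel}
\langle p,v\rangle-H(t,q,p)\leq L(t,q,v),\\
\label{growth}
\langle p,\nabla_pH\rangle-H\geq h_0|p|^2-h_1,\qquad |X_H|\leq h_2(1+|p|^2),
\end{gather}
with positive constants $h_0,h_1,h_2$.

As usual, the data are taken generic, so that the $1$-periodic orbits are non-degenerate and the solution spaces in the next three definitions, where $\nu=0$, are regular.

The {\em Floer complex} $F_*(H)$ is generated by the $1$-periodic orbits $x$, graded by the Conley-Zehnder index $\mu(x)$. Its boundary operator counts solutions on $\Sigma_1$ modulo translation. The {\em pair-of-pants product} $\Upsilon_*$ is induced by the chain map
\[
\Upsilon:F_j(H_1)\otimes F_k(H_2)\longrightarrow F_{j+k-n}(H_3)
\]
which counts solutions on $\Sigma_2$ with $K=(H_1,H_2)$. Finally, the coefficient of $x$ in $\Phi_L(\beta)$ counts solutions on $\Sigma_1^{[0,+\infty[}$ which converge to $x$ and satisfy (\ref{left}) for some $\gamma\in W^u(\beta)$.

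\begin{thm}[{\cite[Theorem 3.1]{as06}, as corrected in \cite{as14}}]
\label{iso}
The map $\Phi_L:M_*(\mathbb{S}_L)\to F_*(H)$ is an isomorphism of chain complexes.
\end{thm}

By definition, $\Phi^{\Lambda}=(\Phi_L)_*\circ\kappa_*$.

\subsection{The standard tools}
\label{tools}

Besides $\Sigma_1$ and $\Sigma_2$, we use half-cylinders and the compact surfaces $\Sigma_m^{[-R,R]}$ with $R\geq3$. We abbreviate $S_m=\Sigma_m^{[-3,3]}$. The Hamiltonian is $H=(H_1,H_2)$ if $m=2$, and one of $H_1,H_2,H_3$ if $m=1$. On $S_m$ we also allow the Hamiltonians
\begin{equation}
\label{deform}
K^{\theta}(t,q,p)=\theta H(t,q,p)+(1-\theta)\,p\cdot\gamma'(t),\qquad\theta\in[0,1].
\end{equation}
This formula is read sheet by sheet, and the dot is the inner product of $\R^N$. Here $\gamma$ is the boundary datum in (\ref{left}), assumed to be smooth and constant near $t=0$. Hence $K^{\theta}$ is a Hamiltonian on $\Sigma_m$, even if $\gamma_1(0)\neq\gamma_2(0)$. The next estimate is proved in Section \ref{compact}.

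\begin{prop}
\label{bound}
For every $C_0$ there is a constant $C$, independent of $R$, $\theta$ and $\nu$, with the following property. Let $u$ solve one of the above problems. Assume that its asymptotic orbits at $-\infty$ have action at most $C_0$, or that $\|\gamma'\|_{L^2}\leq C_0$ if there is a left boundary. If $\theta<1$, assume also $\|\gamma'\|_{\infty}\leq C_0$. Then
\[
\int|\partial_su|^2\,ds\,dt\leq C,\qquad \sup\mathbb{A}\leq C,\qquad \sup|p|\leq C .
\]
\end{prop}

We let the data depend smoothly on a point $\xi$ of an oriented manifold with corners $P$, and we consider pairs $(\xi,u)$. We may add a constraint $\ev(u)\in W^s(\beta)$. Given Proposition \ref{bound}, these spaces are governed by the following standard facts. See \cite{fh93,fhs95,sch95,ms04}, and \cite[Section 3]{as06} for condition (\ref{left}) with loops of class $W^{1,2}$.

\begin{enumerate}
\item[(F1)] {\em Index.} The linearized operator for fixed $\xi$ is Fredholm, and indices add under gluing. The index is $-\mu(x)$ on $\Sigma_1^{[0,+\infty[}$ by \cite[Theorem 3.4]{as06}, and $-(m-1)n$ on $\Sigma_m^{[-R,R]}$ by Riemann-Roch. Hence it is $\mu(y)$ on $\Sigma_1^{]-\infty,0]}$, and $\mu(x_1)+\mu(x_2)-\mu(y)-n$ on $\Sigma_2$. The parameter adds $\dim P$ and the constraint subtracts $i(\beta)$.

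\item[(F2)] {\em Transversality.} On a surface with boundary, a generic $\nu$ makes countably many given solution spaces regular at once. In a one-parameter family, $\nu$ can be kept fixed at those ends of the parameter interval where regularity already holds. Indeed, an element of the cokernel which annihilates all variations of $\nu$ vanishes on a collar, hence everywhere by unique continuation. Moreover, any smooth variation of $u$ supported in the collar can be compensated by a variation of $\nu$, so the constraint is transverse too. The Sard-Smale theorem applies.

\item[(F3)] {\em Compactness.} A sequence of solutions with converging data, bounded energy and bounded image has a subsequence converging to a broken solution. This includes the case $R\to+\infty$. There is no bubbling, because $\omega=d\eta$ and $\eta$ vanishes on the fibers and on the zero section. The convergence is smooth near the right boundary, so the loops $\ev(u)$ converge in $\Lambda$.

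\item[(F4)] {\em Gluing.} The non-compact ends of a regular one-dimensional solution space correspond bijectively to the rigid regular configurations which are broken at periodic orbits or at critical points. If the lengths of the necks are prescribed by a parameter tending to $+\infty$, each such configuration is approximated by exactly one solution for every large value of the parameter, and this solution is regular.
\end{enumerate}

Orientations compatible with gluing are fixed in Section \ref{orient}. All the sums below are finite, by the action bound and by (F3).

\section{Proof of Theorem A}
\label{main}

\subsection{Half-cylinders}

Let $(L,H)$ be one of our three dual pairs and let $a$ be a flat $k$-cycle. For each simplex $\sigma$ of $a$, consider the pairs $(\xi,u)$, where $\xi\in\Delta^k$ and $u$ is a solution on $\Sigma_1^{[0,+\infty[}$ with $\gamma=\sigma(\xi)$ which converges to $x$. We use one generic $\nu$, supported in $\{s\leq1\}$, for all simplices and faces. Counting these pairs for $\mu(x)=k$, with the multiplicities of the simplices, defines $\Phi(a)\in F_k(H)$. The one-dimensional spaces show that $\Phi(a)$ is a cycle, since the contributions of the faces cancel.

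\begin{lem}
\label{singular}
The cycle $\Phi(a)$ represents $\Phi^{\Lambda}[a]$.
\end{lem}

\begin{proof}
Choose $b$ so that $G_b(a)$ is transverse to the stable manifolds of $\mathbb{S}_L$. Let $a_\tau$, $\tau\geq0$, be a smooth family of cycles which first moves $a$ to $G_b(a)$ and then follows the pseudo-gradient flow. Its loops form a relatively compact subset of $\Lambda$. Consider the triples $(\tau,\xi,u)$ defined as above by $a_\tau$, with a generic family $\nu_\tau$ which starts at $\nu$ and vanishes for large $\tau$.

For $\mu(x)=k$ these triples form a one-dimensional space. Its boundary at $\tau=0$ gives $\Phi(a)$, and the faces cancel. Breaking at the Floer end contributes a Floer boundary. As $\tau\to+\infty$ the flow line breaks, and by dimension it does so at a single critical point $\beta$ of index $k$. These ends are the pairs formed by a point of $G_b(a)\cap W^s(\beta)$ and a half-cylinder counted by $\Phi_L(\beta)$. Thus $\Phi(a)$ is homologous to $\Phi_L(\kappa(G_b(a)))$, and Lemma \ref{kappa} concludes the proof.
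\end{proof}

Now let $f=\mathbb{S}_{L_3}\circ G_b$ for some small $b$. Define
\[
\Psi:F_k(H_3)\longrightarrow M_k(f)
\]
by letting the coefficient of $\beta$ in $\Psi(y)$ count the solutions $v$ on $\Sigma_1^{]-\infty,0]}$ which start at $y$ and satisfy (\ref{right}) and $\ev(v)\in W^s(\beta)$. Here $\nu$ is generic and supported in $\{s\geq-1\}$. The one-dimensional spaces break either at the Floer end or along the flow of $f$, so $\Psi$ is a chain map.

\subsection{An explicitly solvable problem}

We treat two cases together:
\begin{itemize}
\item $m=1$, $H=H_3$, and $z=\bar z=a_3$, where $a_3$ is a flat cycle;
\item $m=2$, $H=(H_1,H_2)$, $z=a_1\times a_2$ and $\bar z=a_1\loopprod a_2$, where $a_1,a_2$ are flat cycles and $z$ is transverse to $\Theta$.
\end{itemize}
Let $P$ be a cell of $z$ or a face of a cell. A point $\xi\in P$ determines an $m$-tuple of loops $\gamma$. It therefore determines both the boundary condition (\ref{left}) and the Hamiltonians (\ref{deform}).

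\begin{prop}
\label{explicit}
Consider the space of pairs $(\xi,u)$, where $\xi\in P$ and $u$ solves (\ref{fleq}), (\ref{left}), (\ref{right}) on $S_m$ with $K=K^0$ and $\nu=0$.
\begin{enumerate}
\item[(i)] The projection $(\xi,u)\mapsto\xi$ is a bijection onto $\{\xi\in P\mid\gamma_1(0)=\gamma_m(0)\}$. Moreover, $\ev(u)=\gamma_1$ if $m=1$, and $\ev(u)=\Gamma(\gamma_1,\gamma_2)$ if $m=2$.
\item[(ii)] The space is regular, and the projection is an orientation preserving diffeomorphism.
\end{enumerate}
In other words, the outgoing loops form the cycle $\bar z$.
\end{prop}

\begin{proof}[Proof of (i)]
Along a slice we have
\[
\mathfrak{a}_u=p\cdot(\partial_tq-\gamma')\,dt .
\]
This vanishes on the left boundary, where $q=\gamma$, and on the right boundary, where $p=0$. So (\ref{energy}) gives $\partial_su\equiv0$. In each sheet, every segment $[-3,3]\times\{t\}$ with $t\neq0$ joins the two boundaries. Hence
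\begin{equation}
\label{stationary}
u(s,t)=(\gamma_j(t),0)\quad\mbox{on the $j$-th sheet.}
\end{equation}
When $m=2$, continuity across the cut forces $\gamma_1(0)=\gamma_2(0)$.

Conversely, suppose that $\gamma_1(0)=\gamma_m(0)$. The map (\ref{stationary}) is constant near $\{t=0\}$, so it is smooth on $S_m$. It is a solution, because at the point $(\gamma_j(t),0)$ we have $\nabla_pK^0=\gamma_j'(t)$ and $\nabla_qK^0=0$. The formula for $\ev(u)$ follows from (\ref{stationary}).
\end{proof}

Part (ii) comes from the linearized version of the same computation, and it is proved in Section \ref{linear}.

\subsection{The cobordism}

\begin{prop}
\label{cobordism}
Assume that $\bar z$ is transverse to the stable manifolds of $f$. Then $\kappa(\bar z)$ is homologous in $M_*(f)$ to $\Psi\Phi(a_3)$ if $m=1$, and to $\Psi\Upsilon\bigl(\Phi(a_1)\otimes\Phi(a_2)\bigr)$ if $m=2$.
\end{prop}

\begin{proof}
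Choose a smooth path $\lambda\mapsto(\theta,R)$, $\lambda\geq0$, along which first $\theta$ goes from $0$ to $1$ with $R=3$, and then $R$ goes to $+\infty$ with $\theta=1$. Choose perturbations $\nu_\lambda$, independent of $\xi$ and of the cell, with $\nu_0=0$. For large $\lambda$, let $\nu_\lambda$ consist of the perturbations which define $\Phi$ and $\Psi$, placed in the corresponding collars.

Let $\mathscr{M}(\beta)$ be the space of triples $(\lambda,\xi,u)$ such that $\xi$ lies in a cell of $z$, the map $u$ solves (\ref{fleq}), (\ref{left}), (\ref{right}) on $\Sigma_m^{[-R,R]}$ with $K=K^{\theta}$ and $\nu=\nu_\lambda$, and $\ev(u)\in W^s(\beta)$. Cells are counted with their multiplicities. If $d=\dim\bar z$, then by (F1) this space has virtual dimension $d+1-i(\beta)$.

Consider the spaces of virtual dimension at most one. They are regular at $\lambda=0$, by Proposition \ref{explicit} and the assumption on $\bar z$. They are regular for large $\lambda$ by (F3) and (F4), and elsewhere for generic $\nu_\lambda$ by (F2). Proposition \ref{bound} provides uniform bounds. So the spaces with $i(\beta)=d+1$ are finite, and they define a chain $h\in M_{d+1}(f)$.

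For $i(\beta)=d$, the boundary points and ends of $\mathscr{M}(\beta)$ are of four kinds.
\begin{enumerate}
\item[(a)] $\lambda=0$. By Proposition \ref{explicit}, these points add up to $\bar z\cdot W^s(\beta)$.
\item[(b)] $\lambda\to+\infty$. The limit consists of $m$ half-cylinders with condition (\ref{left}), a pair-of-pants if $m=2$, and a half-cylinder with condition (\ref{right}). All pieces are regular and their total dimension is zero. Hence each one is rigid, and there is no further breaking. These ends add up to the coefficient of $\beta$ in $\Psi\Phi(a_3)$, respectively in $\Psi\Upsilon(\Phi(a_1)\otimes\Phi(a_2))$.
\item[(c)] $\xi$ lies in a face of its cell. The equation depends on $\xi$ only through $\gamma$, and $\partial z=0$. So these points cancel.
\item[(d)] The flow line from $\ev(u)$ to $\beta$ breaks. These ends add up to the coefficient of $\beta$ in $\partial h$, up to a sign which depends only on the degrees.
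\end{enumerate}
Since (a) and (b) lie at opposite ends of the parameter interval, the two cycles differ by $\pm\partial h$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\alpha_1,\alpha_2\in H_*(\Lambda)$ be homogeneous classes. By Theorem \ref{iso} there is a class $\alpha_3$ with
\[
\Phi^{\Lambda}\alpha_3=\Upsilon_*(\Phi^{\Lambda}\alpha_1\otimes\Phi^{\Lambda}\alpha_2).
\]
Choose flat representatives $a_j$ of $\alpha_j$ with $a_1\times a_2$ transverse to $\Theta$. Then choose $f$ so that its stable manifolds are transverse to $a_3$ and to $a_1\loopprod a_2$. Lemmas \ref{kappa} and \ref{singular}, together with the two cases of Proposition \ref{cobordism}, give
\[
\kappa_*\alpha_3=\Psi_*\Phi^{\Lambda}\alpha_3=\Psi_*\Upsilon_*(\Phi^{\Lambda}\alpha_1\otimes\Phi^{\Lambda}\alpha_2)=\kappa_*(\alpha_1\loopprod\alpha_2).
\]
Since $\kappa_*$ is injective, $\alpha_3=\alpha_1\loopprod\alpha_2$.
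\end{proof}

\section{Linear theory}
\label{linear}

\subsection{The linearized problem}

Let $A=(A_j)$ be an $m$-tuple of smooth loops of skew-symmetric $n\times n$ matrices which vanish near $t=0$. Set $\nabla_t=\partial_t+A_j(t)$ on the $j$-th sheet. Let $D_A$ be the Cauchy-Riemann operator which, away from the branch point, reads
\[
D_Aw=\partial_sw+i\nabla_tw .
\]
It acts on maps $w=w^h+iw^v:S_m\to\C^n$ with $w^h=0$ on the left boundary and $w^v=0$ on the right one.

\begin{lem}
\label{lin}
Let $\delta=(\delta_j)$ be smooth loops in $\R^n$ which are constant near $t=0$. The problem
\begin{equation}
\label{linprob}
\partial_sw+i\nabla_tw=i\nabla_t\delta,\qquad w^h=\delta\mbox{ on the left},\qquad w^v=0\mbox{ on the right},
\end{equation}
is solvable if and only if $\delta_1(0)=\delta_m(0)$. In this case its only solution is $w=\delta_j(t)$ on the $j$-th sheet.
\end{lem}

\begin{proof}
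The function $\nabla_t\delta$ vanishes near $\{t=0\}$, so it is smooth on $S_m$, and so is any solution $w$. The smooth one-form
\[
\mathfrak{b}=\bigl\langle w^v,\,dw^h+(Aw^h-\nabla_t\delta)\,dt\bigr\rangle
\]
vanishes along both boundaries. Since $A$ is skew-symmetric, (\ref{linprob}) gives
\[
d\mathfrak{b}(\partial_s,\partial_t)=\langle\partial_sw^v,\nabla_tw^h-\nabla_t\delta\rangle-\langle\nabla_tw^v,\partial_sw^h\rangle=-|\partial_sw|^2 .
\]
By Stokes' theorem $\partial_sw=0$, and we conclude as in Proposition \ref{explicit} (i).
\end{proof}

Taking $\delta=0$, we see that $D_A$ is injective. By (F1), it is invertible if $m=1$, and its cokernel has dimension $n$ if $m=2$. In the latter case, the obstruction to solving (\ref{linprob}) is the class
\[
\mathrm{ob}(\delta)=[\partial_sw+i\nabla_tw-i\nabla_t\delta]\in\coker D_A ,
\]
where $w$ is any smooth map satisfying the boundary conditions in (\ref{linprob}). By Lemma \ref{lin},
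\begin{equation}
\label{ob}
\mathrm{ob}(\delta)=\iota_A\bigl(\delta_2(0)-\delta_1(0)\bigr)
\end{equation}
for an injective linear map $\iota_A:\R^n\to\coker D_A$. By dimension $\iota_A$ is an isomorphism, and it depends continuously on $A$.

We orient the determinant line $\det D_A$ as that of an invertible operator if $m=1$, and by $\iota_A$ if $m=2$. These orientations are continuous in $A$. They are therefore restrictions of a single orientation over the convex set of all real Cauchy-Riemann operators on $S_m\times\C^n$ with our boundary conditions.

\subsection{Coherent orientations}
\label{orient}

Determinant lines are graded by the index and commute according to the Koszul rule. We use the associative linear gluing isomorphisms $\#$ of \cite{fh93,sch95}. A space of pairs $(\xi,u)$ is oriented by $o(P)\otimes o(u)$, where $o(u)$ is an orientation of the determinant line of the linearized operator for fixed $\xi$. A Floer cylinder $c$ of index one counts positively when $\partial_sc$ is positive. It remains to specify $o(u)$.

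\paragraph{Compact surfaces.} Let $u=(q,p)$ be defined on $S_m$. Since $M$ is oriented and $S_m$ retracts onto a graph, $q^*TM$ has a positive orthonormal frame. Such a frame carries the linearized operator into the convex set above, and so it orients the determinant line. We call this orientation $o_m$.

\begin{lem}
\label{frames}
The orientation $o_m$ does not depend on the frame.
\end{lem}

\begin{proof}
The self-map of $S_m$ given on each sheet by $(s,t)\mapsto(0,\rho(t))$ is homotopic to the identity. Given two frames, we compose them and $q$ with this map and smooth the result. So we may assume that $q$ and both frames depend only on $t$ on each sheet, and are constant near $\{t=0\}$. In either frame, the operator $D=\partial_s+i\nabla_t$ on $q^*TM\otimes\C$ has the form $D_A$.

If $m=1$, both frames give $D$ the orientation of an invertible operator. If $m=2$, formula (\ref{ob}) defines an isomorphism $T_{q(0,0)}M\to\coker D$ without reference to a frame. Both frames give the orientation which this isomorphism induces from that of $M$.
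\end{proof}

The orientation $o_m$ extends by continuity to the surfaces $\Sigma_m^{[-R,R]}$.

\begin{proof}[Proof of Proposition \ref{explicit} (ii)]
We have $K^0=\langle p,V(t,q)\rangle$, where $V(t,\cdot)$ is the gradient on $M$ of the function $q\mapsto q\cdot\gamma'(t)$. The Hessian of this function is the second fundamental form of $M$ paired with $\gamma'(t)$. It vanishes at $q=\gamma(t)$, where $\gamma'(t)$ is tangent to $M$. So $\nabla V=0$ along $\gamma$. A tangent vector to $P$ gives a variation $\delta$ of $\gamma$ which is constant near $t=0$, and the resulting variation of $V$ at $\gamma(t)$ is $\nabla_t\delta$.

It follows that the linearization of (\ref{comp}), (\ref{left}), (\ref{right}) at the solution (\ref{stationary}) is exactly (\ref{linprob}). Here we use a positive orthonormal frame which depends only on $t$ on each sheet and is constant near $\{t=0\}$.

If $m=1$, then $D_A$ is invertible and canonically oriented, and the claim follows. If $m=2$, then $D_A$ is injective. So the solution is regular if and only if $\mathrm{ob}:T_\xi P\to\coker D_A$ is onto. In that case the tangent space is $\ker\mathrm{ob}$, oriented with $\coker D_A$ last. By (\ref{ob}), this is the transversality condition, the tangent space and the orientation of the preimage of $\Theta$ in $P$.
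\end{proof}

\paragraph{Surfaces with ends.} For each orbit $x$, the maps on $\Sigma_1^{[0,+\infty[}$ converging to $x$ form a contractible space. Choose an orientation $o_x$ of the determinant bundle over it. Let $c$ be a cylinder from $x$ to $y$, let $v$ be a map on $\Sigma_1^{]-\infty,0]}$ which starts at $y$ and satisfies (\ref{right}), and let $u$ be a pair-of-pants from $(x_1,x_2)$ to $y$. Their orientations are defined by
\begin{equation}
\label{rules}
\begin{gathered}
o_x\,\#\,o(c)=o_y,\qquad o_y\,\#\,o(v)=o_1,\\
(o_{x_2}\otimes o_{x_1})\,\#\,o(u)\,\#\,o(v)=o_2 .
\end{gathered}
\end{equation}
The last rule does not depend on $v$, which varies in a contractible space.

By associativity, these orientations are compatible with gluing a cylinder at any end. The only Koszul sign arises for a cylinder at the second input, which has to pass $o_{x_1}$. It is the sign in
\[
\partial\Upsilon(x_1\otimes x_2)=\Upsilon\bigl(\partial x_1\otimes x_2+(-1)^{\mu(x_1)}x_1\otimes\partial x_2\bigr).
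\]
In case (b) of Proposition \ref{cobordism} with $m=2$, a glued solution over the cell $P_1\times P_2$ is oriented, before the constraint is imposed, by
\[
o(P_1)\otimes\bigl(o(P_2)\otimes o_{x_2}\bigr)\otimes o_{x_1}\otimes o(u)\otimes o(v).
\]
The bracket has degree zero, so the sign of the glued solution is the product of the signs of its pieces. For $m=1$ the same follows from the second rule in (\ref{rules}).

\begin{rem}
{\rm These are the twisted signs of \cite{as14}. There a frame is fixed along each orbit $x$ and extended over the half-cylinders converging to $x$, which amounts to a choice of $o_x$. Section 3 of \cite{as14} shows that the twisted signs of cylinders obey the first rule in (\ref{rules}). The third rule is the same recipe on $\Sigma_2$: extend the frames of the inputs over the surface, use a coherent orientation of the operators on the trivial bundle, and compare frames at the output as for cylinders. Once cylinders are oriented, coherence determines the orientations on the trivial bundle over $\Sigma_2$ up to one overall sign. This sign exchanges $\Upsilon$ and $-\Upsilon$, so every formulation of Theorem A has to fix it. We have fixed it by $\iota_0$.}
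\end{rem}

\section{Compactness}
\label{compact}

We prove Proposition \ref{bound}. The letter $C$ denotes constants which depend only on $C_0$, on $M\subset\R^N$ and on the Lagrangians. The integral bounds adapt the argument of \cite[Lemma 1.12]{as06}. The pointwise bound uses the plurisubharmonicity of $|p|^2$ and the following case of \cite[Theorem 8.17]{gt01}.

\begin{thm}
\label{moser}
Let $B\subset\R^2$ be a disk and $B'$ the concentric disk of half the radius. Let $g\in W^{1,2}(B)$ satisfy $\Delta g\geq F_0+\mathrm{div}\,F$ weakly, with $F_0$ and $F$ in $L^3(B)$. Then
\[
\sup_{B'}g\leq c(B)\bigl(\|g\|_{L^2(B)}+\|F_0\|_{L^3(B)}+\|F\|_{L^3(B)}\bigr).
\]
\end{thm}

\paragraph{The energy bound.} On the left boundary, (\ref{left}), (\ref{deform}) and (\ref{fenchel}) give
\[
\mathbb{A}=\theta\int\bigl(\langle p,\gamma'\rangle-H\bigr)\,dt\leq\theta\int L(t,\gamma,\gamma')\,dt\leq C .
\]
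On the right boundary, $\mathbb{A}=-\theta\int H(t,q,0)\,dt\geq-C$. At a negative end the action is bounded above by assumption, and at a positive end it is bounded below by (\ref{growth}). Since $\nu$ is supported in a region of bounded area, (\ref{energy}) bounds both the energy and $\sup\mathbb{A}$.

\paragraph{Integral bounds.} Let $\mathsf{e}(s)$ and $\mathsf{p}(s)$ be the $L^2$ norms of $\partial_su$ and of $p$ on a slice. Then $\int\mathsf{e}^2\,ds\leq C$ and $|\mathsf{p}'|\leq\mathsf{e}$.

We claim that $\mathsf{p}\leq C$. On $S_m$ this follows from $\mathsf{p}(3)=0$. In all other cases $K=H$. The second equation in (\ref{comp}) and (\ref{growth}) then give
\[
C\geq\mathbb{A}(s)=\int\bigl(\langle p,\nabla_pH\rangle-H+\langle p,\nu^v-\nabla_sp\rangle\bigr)\,dt\geq h_0\mathsf{p}^2-C-\mathsf{p}\,(C+\mathsf{e}).
\]
So $\mathsf{p}\leq C(1+\mathsf{e})$. Every interval of length one contains a point where $\mathsf{e}\leq C$, and the claim follows from $|\mathsf{p}'|\leq\mathsf{e}$.

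In all cases $|X_K|\leq C(1+|p|^2)$, so the first equation in (\ref{comp}) gives
\begin{equation}
\label{dtp}
|\nabla_tp|\leq|\partial_su|+C(1+|p|^2).
\end{equation}
Integrating in $t$ on each sheet, we find $\max_t|p(s,t)|\leq C(1+\mathsf{e}(s))$. Hence
\[
\int|p|^4\,dt\leq\mathsf{p}^2\max_t|p|^2\leq C(1+\mathsf{e}^2).
\]
Using (\ref{dtp}) once more, we obtain for every $s_0$
\begin{equation}
\label{w12}
\int_{s_0\leq s\leq s_0+1}\bigl(|p|^2+|\nabla p|^2\bigr)\,ds\,dt\leq C .
\end{equation}

\paragraph{The pointwise bound.} Cover the surface by coordinate disks $B$, and by half-disks $B$ centered on the boundary, so that the concentric ones of half the radius still cover. We take their radii from a fixed finite set. The coordinate $\sigma+i\tau$ is $\zeta$ on one disk centered at the branch point, and $s+it$ on all the others.

By (\ref{w12}), $|p|$ is bounded in $W^{1,2}(B)$. At the branch point this uses the conformal invariance of the Dirichlet integral and the Poincar\'e inequality. Therefore $|p|$ and its boundary trace are bounded in $L^k$ for every $k<\infty$.

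On $B$ the equation has the form
\[
\partial_\sigma q-\nabla_\tau p=Y^h,\qquad\nabla_\sigma p+\partial_\tau q=Y^v,\qquad|Y|\leq C(1+|p|^2).
\]
So the gradient of $g=|p|^2/2$ is $W+Z$, where
\[
W=\bigl(-\langle p,\partial_\tau q\rangle,\langle p,\partial_\sigma q\rangle\bigr),\qquad Z=\bigl(\langle p,Y^v\rangle,-\langle p,Y^h\rangle\bigr).
\]
Since the connection is torsion free,
\[
\mathrm{div}\,W=\langle\nabla_\tau p,\partial_\sigma q\rangle-\langle\nabla_\sigma p,\partial_\tau q\rangle\geq|\nabla p|^2-|\nabla p|\,|Y|\geq-|Y|^2 .
\]
The outward normal component of $W$ is $\langle p,\gamma'\rangle$ on the left boundary, and zero on the right boundary. Let $\varphi\geq0$ be a smooth function on $B$ which vanishes near the round part of $\partial B$. Integration by parts gives
\[
\int_B\nabla g\cdot\nabla\varphi\;\leq\;\int_BZ\cdot\nabla\varphi+\int_B|Y|^2\varphi+\int_{\partial_-B}\langle p,\gamma'\rangle\,\varphi ,
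\]
where $\partial_-B$ is the part of $B$ on the left boundary, if any.

The functions $Z$ and $|Y|^2$ are bounded in $L^3(B)$. The last integral is at most $\|p\|_{L^6}\|\gamma'\|_{L^2}\|\varphi\|_{L^3}$ in absolute value, with norms taken on $\partial_-B$, and the trace maps $W^{1,3/2}(B)$ continuously into $L^3(\partial_-B)$. Thus the right-hand side is a linear functional of $\varphi$ of norm at most $C$ on $W^{1,3/2}(B)$. By the Hahn-Banach theorem it equals $\int_B(F\cdot\nabla\varphi-F_0\varphi)$, with $F_0$ and $F$ bounded in $L^3(B)$.

If $B$ is a disk, Theorem \ref{moser} applies directly. If $B$ is a half-disk, we first reflect $g$, $F_0$ and the tangential component of $F$ evenly across the diameter, and the normal component of $F$ oddly. The inequality persists on the full disk, because $\varphi$ was not required to vanish on the diameter. In both cases $g\leq C$ on $B'$. This proves Proposition \ref{bound}, and the proof of Theorem A is complete. \qed

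\end{document}
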